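# Open cycles and domino insertion in consecutive ranks: a short proof of Pietraho's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pietraho proved that two equivalence relations on signed permutations coincide. The first moves the rank $r$ recording domino tableau through non-core open cycles. The second is generated by equality of recording tableaux in rank $r$ or in rank $r+1$. We prove this directly from the definitions, by one local lemma and an induction on the number of dominoes.

## 1. Introduction

Let $W_n$ be the group of signed permutations of $1,\dots,n$. For each $s\ge 0$, domino insertion attaches to $w\in W_n$ an insertion tableau $P_s(w)$ and a recording tableau $T_s(w)$, both of rank $s$ (Garfinkle [G1] for $s\le1$, van Leeuwen [vL1] in general).

Fix $r\ge0$. Write $w\sim_r y$ if $T_r(y)$ is obtained from $T_r(w)$ by moving through a set of non-core open cycles. Let $\leftrightsquigarrow_r$ be the transitive closure of the relation "$T_r(w)=T_r(y)$ or $T_{r+1}(w)=T_{r+1}(y)$".

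**Theorem 1** (Pietraho [P1, Theorem 3.6]). *For all $n,r\ge 0$ and $w,y\in W_n$, we have $w\sim_r y$ if and only if $w\leftrightsquigarrow_r y$.*

The theorem reconciles Garfinkle's description of Kazhdan–Lusztig cells in type $B$ with the conjectures of Bonnafé, Geck, Iancu and Lam [BGIL].

**The known proof.** The only proof I know of is that of [P1]. It has four ingredients.

1. The main theorem of a separate paper [P2], which computes the rank $r+1$ correspondence from the rank $r$ one by means of extended cycles. Its proof rests on, and extends, a long case analysis of Garfinkle [G2, (2.2.3)].
2. A construction of tableaux whose open cycles have prescribed ends, using a tiling by hooks and a numbering by tree traversals.
3. A forest recording the nesting of open cycles, and a connectivity result for its $\{0,1\}$-labellings.
4. A computation of extended cycles that realizes each move on labelled forests.

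**What is new.** The proof below uses none of these ingredients. It has two steps.

* We superimpose two runs of the insertion algorithm, obtaining a diagram of arcs. A bumping step, forwards or backwards, does not change how the arcs connect (Lemma 2).
* Insertion and reverse insertion can therefore be applied to two equivalent tableaux at once. An induction that inspects only the outermost antidiagonal finishes the proof (Section 4).

The only result quoted without proof is the standard symmetry
$$T_s(w)=P_s(w^{-1}) \tag{1}$$
([vL1, §4.2], [La]). It is used once, at the end, to pass from insertion tableaux to recording tableaux.

The description of insertion by a local rule, in the style of Fomin's growth diagrams, is due to van Leeuwen [vL1]; see also [La]. Viewing cycles as paths and loops is also standard; compare [CL, vL2]. That insertion respects open cycles goes back to [G2, P2]. The contributions here are the two-way local lemma and the induction.

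## 2. Definitions

A *square* is a pair $(i,j)$ of positive integers, in row $i$ and column $j$. Partitions are identified with their Young diagrams. Put $\delta_s=\{(i,j):i+j\le s+1\}$. A *walk* is a sequence of partitions in which each step adds or removes a domino.

A *tableau of rank $s$* is an increasing walk starting at the *core* $\delta_s$, with its steps labelled by increasing positive integers. The walk is called its *chain*, and the last partition its *shape*. The tableau is *standard* if the labels are $1,\dots,n$.

Equivalently, a tableau is a filling $T$ of all squares, weakly increasing along rows and columns, in which $0$ fills the core, each label fills a domino, and $\infty$ fills the rest. We put $T(i,j)=0$ if $i=0$ or $j=0$.

### 2.1. Insertion

A *valley* is a walk $\rho\supset\nu\subset\mu$, and a *peak* is a walk $\rho\subset\lambda\supset\mu$. Given a valley, write $\rho=\nu\cup D$ and $\mu=\nu\cup E$. *Its peak* $(\rho,\lambda,\mu)$ is defined by the bumping rule:

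* **(R1)** If $D\cap E=\emptyset$, then $\lambda=\nu\cup D\cup E$.
* **(R2)** If $D\cap E$ is one square, then $\lambda$ is $\nu$ together with the $2\times2$ block having that square as its top left corner.
* **(R3)** If $D=E$ is horizontal, then $\lambda$ is $\mu$ with two squares added to the row after that of $D$. If $D=E$ is vertical, use columns instead.

A peak $(\mu,\mu\cup D,\mu)$ is *initial of sign $+$* if $D$ lies in the first row, and *initial of sign $-$* if $D$ lies in the first column.

Let $R$ be a tableau and $x$ a nonzero integer such that $|x|$ is not a label of $R$. The tableau $R\leftarrow x$ is obtained as follows.

1. In the chain of $R$, let $\mu$ be the partition filled by the entries less than $|x|$. Replace $\mu$ by the initial peak $(\mu,\mu\cup D,\mu)$ having the sign of $x$.
2. Repeatedly replace the unique valley of the walk by its peak, until the downward step comes last.
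3. Drop that step, and label the remaining steps, in increasing order, by $|x|$ and the labels of $R$.

For a word $u=x_1\cdots x_n$ of nonzero integers with distinct absolute values, put $P_s(u)=(\cdots(\delta_s\leftarrow x_1)\cdots)\leftarrow x_n$.

The bumping rule has a symmetry. Take an $M\times M$ box containing all partitions under consideration. Let $\alpha^\vee$ be the complement of $\alpha$ in the box, rotated by $180^\circ$. This operation exchanges peaks and valleys, and (R1)–(R3) show that
$$\text{if $\Lambda$ is the peak of $V$, then $V^\vee$ is the peak of $\Lambda^\vee$.}\tag{2}$$
So a peak $\Lambda$ comes from a unique valley, unless the rule applied to $\Lambda^\vee$ leaves the box. That happens exactly when $\Lambda$ is initial. The rule then adds a domino in row $M+1$ for sign $+$, and in column $M+1$ for sign $-$.

This gives *reverse insertion*. Append any downward step to the chain of a tableau $P$, and replace the peak by its valley until the peak is initial. This must eventually happen, because no domino can be removed from a core. We obtain $R$ and $x$ with $P=R\leftarrow x$.

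### 2.2. Cycles

From now on all tableaux have rank $r$ or $r+1$. **In both ranks**, call $(i,j)$ *fixed* if $i+j\not\equiv r\pmod 2$, and *variable* otherwise. Each domino has one square of each kind. The two cores contain the same fixed squares.

Suppose a domino with fixed square $f=(i,j)$ can be added to a partition $\nu$. Since $\nu$ and the result are both partitions, the variable square of the domino is one of
$$
p=\begin{cases}(i,j+1)&\text{if } i=1\text{ or }(i-1,j+1)\in\nu,\\ (i-1,j)&\text{otherwise,}\end{cases}
\qquad
q=\begin{cases}(i+1,j)&\text{if } j=1\text{ or }(i+1,j-1)\in\nu,\\ (i,j-1)&\text{otherwise.}\end{cases}
\tag{3}
$$
These depend only on $f$ and the fixed squares of $\nu$.

We recall Garfinkle's definitions for a tableau of rank $r$. Apply (3) to the step labelled $k$. One of $\{f,p\}$ and $\{f,q\}$ is the domino $D_k$ labelled $k$; call the other $\widetilde D_k$. The *cycles* are the classes of the equivalence relation on labels generated by $D_k\cap\widetilde D_l\ne\emptyset$. *Moving through* a cycle replaces $D_k$ by $\widetilde D_k$ for each $k$ in it. The cycle is *closed* if this preserves the set of squares it covers, and *open* otherwise. It is *non-core* if it covers no square of $\delta_{r+1}\setminus\delta_r$.

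We restate this in terms of a graph. For a tableau $T$ of either rank and a variable square $v=(i,j)$, put
$$\operatorname{lo}(v)=\max\{T(i-1,j),T(i,j-1)\},\qquad \operatorname{hi}(v)=\min\{T(i+1,j),T(i,j+1)\}.$$
Monotonicity of $T$ says exactly that $\operatorname{lo}(v)\le T(v)\le\operatorname{hi}(v)$ for all $v$. Since $T(v)$ is $0$, $\infty$, or the label of a neighbour, it equals $\operatorname{lo}(v)$ or $\operatorname{hi}(v)$.

Let $G(T)$ have the labels as its vertices. Each variable square $v$ with $\operatorname{lo}(v)\neq\operatorname{hi}(v)$ is an edge joining $\operatorname{lo}(v)$ to $\operatorname{hi}(v)$, where $0$ and $\infty$ count as loose ends. This graph depends only on the entries in the fixed squares. The edges at a label are precisely its two squares $p,q$ from (3). So each component is a closed *loop*, or a *path* with two loose ends. A path may be a single edge from $0$ to $\infty$.

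Direct each edge $v$ towards its end $T(v)$. Every label has exactly one incoming edge, so every component is directed consistently. Conversely, any choice of directions for the components gives a monotone filling in which each label fills a domino. The edges with an end $0$ are the squares of $\delta_{r+1}\setminus\delta_r$. The filling is a tableau of rank $r$ if they all point away from $0$, and of rank $r+1$ if they all point towards $0$.

Thus the cycles are the nonempty vertex sets of components, and moving through a cycle reverses its component. The closed cycles are the loops. The non-core open cycles are the paths with no end $0$.

**Definition.** For tableaux $P,P'$, each of rank $r$ or $r+1$, write $P\sim P'$ if they agree on all fixed squares and direct every loop of $G(P)=G(P')$ in the same way.

This is an equivalence relation. Two equivalent tableaux of rank $r$ also direct the paths with an end $0$ in the same way. Hence
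$$w\sim_r y\iff T_r(w)\sim T_r(y).\tag{4}$$

## 3. The local lemma

Call two partitions *twins* if they contain the same fixed squares. Let *diagonal $d$* be the set of squares with $j-i=d$. Twins differ in at most one square on each diagonal. Indeed, if they differed in the variable squares $(i,j)$ and $(i+1,j+1)$, they would differ in the fixed square $(i,j+1)$.

Walks $(\alpha_0,\dots,\alpha_l)$ and $(\alpha'_0,\dots,\alpha'_l)$ are *twins* if $\alpha_t,\alpha_t'$ are twins for every $t$. Corresponding steps then both add, or both remove, dominoes with the same fixed square. Call the step *active* if these two dominoes are different.

Let $X_t$ be the set of diagonals on which $\alpha_t$ and $\alpha'_t$ differ. An inactive step does not change this set. By (3), an active step whose fixed square is on diagonal $d$ changes the membership of exactly $d-1$ and $d+1$.

The *diagram* of the twin walks is the following figure in the plane.

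* For each $t$ and each $d\in X_t$, draw the vertical segment $\{d\}\times[t-\frac12,t+\frac12]$.
* For each active step from $t$ to $t+1$, draw a horizontal *rung* at height $t+\frac12$, joining the two diagonals whose membership changes.

The diagram is a disjoint union of loops and arcs. The arcs pair up the endpoints, which are $X_0$ at the bottom and $X_l$ at the top. Call two walks *compatible* if they are twins and their diagram has no loop. We need two observations.

**(A) Tableaux.** Two tableaux $P,P'$ with the same set of labels have twin chains exactly when they agree on the fixed squares. In that case the chains differ in a square $v$ only if $P(v)\ne P'(v)$, and then they do so from step $\operatorname{lo}(v)$ until step $\operatorname{hi}(v)$. So the diagram is a drawing of those components of $G(P)$ that $P$ and $P'$ direct oppositely, with rungs as vertices and maximal vertical segments as edges. Therefore *$P\sim P'$ if and only if their chains are compatible.*

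**(B) Parallel steps.** Call dominoes *parallel* if they are all horizontal or all vertical. Suppose an active step has parallel dominoes, say horizontal, with fixed square $f$. The two smaller partitions differ in the square left of $f$, and the two larger ones differ in the square right of $f$. So the rung merely shifts one strand sideways. Consequently, twin walks $(\alpha,\beta,\alpha)$ and $(\alpha',\beta',\alpha')$ with parallel dominoes have a *trivial* diagram: there is no loop, and each bottom endpoint is joined to the top endpoint above it.

**Lemma 2.**

*(a) Let $V,V'$ be valleys with peaks $\Lambda,\Lambda'$. If one of the pairs $(V,V')$ and $(\Lambda,\Lambda')$ is compatible, then so is the other, and their diagrams pair the endpoints in the same way.*

*(b) If two peaks are compatible and one is initial, then the other is initial of the same sign.*

*Proof.* First suppose that $V=(\nu\cup D,\ \nu,\ \nu\cup E)$ and $V'=(\nu'\cup D',\ \nu',\ \nu'\cup E')$ are compatible. Let $\lambda,\lambda'$ be the middle terms of their peaks. Let $f$ be the fixed square of $D$ and $D'$, and let $g$ be that of $E$ and $E'$.

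*Case 1: $f\ne g$.* Under (R1), the peak uses the same two dominoes as the valley, in the opposite order. Under (R2) the same holds, except that their common square, which is variable, is replaced by the next square on its diagonal. So the peaks are twins, and their diagram has the same rungs in the opposite order.

This changes no connections unless there are two rungs with an end on a common diagonal $d$. There is at most one such $d$, because $f$ and $g$ lie on different diagonals: each is the first square outside $\nu$ on its own.

We claim that $\nu$ and $\nu'$ differ on $d$. If not, they have the same first missing square $v$ on $d$. It lies in exactly one of $D,D'$ and in exactly one of $E,E'$. In particular it is adjacent to $g$.

* If $v$ is above or left of $g$, it lies in both $\nu\cup E$ and $\nu'\cup E'$. Hence it lies in both $E$ and $E'$.
* If $v$ is below or right of $g$, it lies in neither $\nu\cup D$ nor $\nu'\cup D'$, since these do not contain $g$.

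Both are contradictions, which proves the claim. It follows that $d\notin X_0\cup X_2$. So in both diagrams, diagonal $d$ carries only a segment joining the two rungs, and the connections are the same. For example:

```
        |               |
    +---+       +---+   |
    |           |   |   |
+---+           |   +---+
|               |
```

*Case 2: $f=g$, and the four dominoes are parallel*, say horizontal. Then $D=E$ and $D'=E'$, and (R3) adds horizontal dominoes to the next row. Both contain the first fixed square of that row outside $\nu$. So the peaks are twins, and both diagrams are trivial by (B).

*Case 3: $f=g$, and the four dominoes are not parallel.* By (3), each is $\{f,p\}$ or $\{f,q\}$. Either $p,q$ are above and left of $f$, or they are right of and below $f$.

In the first situation, a partition to which one of these dominoes can be added already contains the variable square of the other. Hence $D=E\ne D'=E'$, and $\nu,\nu'$ differ in both $p$ and $q$. The two rungs then lie on a loop, contrary to compatibility.

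So $p,q$ are right of and below $f=(i,j)$. By (3), row $i+1$ of $\nu$ has length $j-1$, and column $j+1$ has length $i-1$. Let $B$ be the $2\times2$ block with top left corner $f$. Then $\lambda=\nu\cup B$, *whether (R2) or (R3) applies*. Likewise $\lambda'=\nu'\cup B$. So the peaks are twins with the same sets $X_t$ as the valleys, and the two diagrams are identical.

This proves one direction of (a). The operation $\vee$ preserves twins and reflects diagrams, so the other direction follows from (2).

For (b), let $\Lambda,\Lambda'$ be compatible peaks. By (a), the peaks of the valleys $\Lambda^\vee,\Lambda'^\vee$ are twins. If one of them has a domino in row (or column) $M+1$, then the other also meets that row (or column). By the remark after (2), this is (b). ∎

**Corollary 3.**

*(a) If $R\sim R'$ and $|x|$ is not a label of $R$, then $(R\leftarrow x)\sim(R'\leftarrow x)$.*

*(b) Let $P\sim P'$. Let $D,D'$ be dominoes with the same fixed square that can be removed from the shapes of $P,P'$ respectively. Suppose that $D,D'$ are parallel, or that their variable squares do not lie on the same path of $G(P)$. Then $P=R\leftarrow x$ and $P'=R'\leftarrow x$ for some $x$ and some $R\sim R'$.*

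*Proof.* Replacing part of a loop-free diagram by a loop-free part with the same pairing of endpoints creates no loop. We use this at every step.

(a) The chains of $R,R'$ are compatible by (A). The two initial peaks that start the insertions are twins, since both dominoes contain the first missing fixed square of the first row (or column). Their diagram is trivial by (B). So the walks are compatible after step 1 of insertion, and by Lemma 2(a) they remain so throughout step 2. Drop the last step and apply (A).

(b) Append the removal of $D$ and $D'$ to the two chains. This gives twin walks. A loop can arise only if there is a new rung and it joins the two ends of one arc. In that case $D,D'$ are not parallel, by (B). Moreover, the shapes differ on both diagonals of the rung, and cease to differ there when $D,D'$ are removed. So the two end edges of the arc are the variable squares of $D$ and $D'$, which therefore lie on one path of $G(P)$. The hypothesis excludes this.

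The walks are thus compatible. Run reverse insertion on both. By Lemma 2, they remain compatible and reach initial peaks at the same moment, with the same sign. So the same $x$ is produced. Deleting these peaks preserves compatibility by (B), and $R\sim R'$ follows from (A). ∎

## 4. Proof of the theorem

Let $\approx$ be the equivalence relation on tableaux of ranks $r$ and $r+1$ generated by
$$P_r(u)\approx P_{r+1}(u)\qquad\text{for all words }u.$$
Appending a letter $x$ to the words shows that
$$R\approx R'\ \Longrightarrow\ (R\leftarrow x)\approx(R'\leftarrow x).\tag{5}$$

**Proposition 4.** *The relations $\sim$ and $\approx$ coincide.*

*Proof.* We have $\delta_r\sim\delta_{r+1}$. By Corollary 3(a), $P_r(u)\sim P_{r+1}(u)$ for every $u$. So $\approx$ implies $\sim$.

Conversely, let $\mathcal C$ be a $\sim$-class of tableaux with $n$ dominoes. We show by induction on $n$ that its members are $\approx$-equivalent. For $n=0$, use the empty word. For $n\ge1$, the induction hypothesis and (5) give:

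$(*)$ *If $P,P'\in\mathcal C$ admit dominoes $D,D'$ as in Corollary 3(b), then $P\approx P'$.*

The shapes of all members of $\mathcal C$ have the same set $F$ of fixed squares. Let $m$ be the largest value of $i+j$ on $F$. Since $n\geq 1$, we have $m\ge r+3\ge3$.

*Case 1: some square with $i+j=m$ is not in $F$.* Then there is $f=(i,j)\in F$ with $i+j=m$ such that $(i+1,j-1)$ or $(i-1,j+1)$ is a square not in $F$. Assume the former; the latter is the same with columns in place of rows.

In every shape occurring in $\mathcal C$, row $i$ has length $j$ or $j+1$, and row $i+1$ has length at most $j-2$. So the last two squares of row $i$ form a removable horizontal domino containing $f$. These dominoes are parallel, so $(*)$ applies to every pair in $\mathcal C$.

*Case 2: every square with $i+j=m$ is in $F$.* Put
$$f_i=(i,m-i)\quad(1\le i<m),\qquad v_i=(i,m+1-i)\quad(1\le i\le m).$$
Every shape occurring in $\mathcal C$ consists of $\delta_{m-1}$ and some of the $v_i$. If it contains exactly one of $v_i,v_{i+1}$, then that square and $f_i$ form a removable domino. Each $v_i$ is an edge with a loose end $\infty$, so reversing its path changes whether it belongs to the shape.

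By monotonicity, the largest label $k$ occupies some $f_h$. Then $\operatorname{lo}(v_h)=\operatorname{lo}(v_{h+1})=k$. So the vertex $k$ and the edges $v_h,v_{h+1}$ form a whole path $c$, with both ends $\infty$.

Split $\mathcal C$ into two halves according to the direction of $c$, that is, the position of the domino $k$. Within each half, $(*)$ applies with $D=D'$ equal to that domino. It remains to find one $\approx$-equivalence between the halves.

Since $m\ge3$, at least one of $v_{h-1},v_{h+2}$ exists. By the symmetry between rows and columns, assume that $v_{h+2}$ does. Choose $P\in\mathcal C$ whose shape contains exactly one of $v_{h+1},v_{h+2}$. This is possible by reversing $c$ if necessary.

Let $P'$ be obtained from $P$ by reversing *all* paths. It is a tableau of the other rank, and it lies in the other half of $\mathcal C$. Of $v_{h+1},v_{h+2}$, its shape contains exactly the one that the shape of $P$ omits. So both shapes have a removable domino with fixed square $f_{h+1}$. The two variable squares $v_{h+1},v_{h+2}$ lie on different paths, because the first lies on $c$ and the second does not. By $(*)$, $P\approx P'$. ∎

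*Proof of Theorem 1.* Form the bipartite graph whose vertices are the standard tableaux with $n$ dominoes of ranks $r$ and $r+1$, with one edge joining $T_r(w)$ to $T_{r+1}(w)$ for each $w\in W_n$. By definition, $w\leftrightsquigarrow_r y$ means that the edges $w$ and $y$ lie in the same component. By (1), the components are the $\approx$-classes. Proposition 4 and (4) now give
$$w\leftrightsquigarrow_r y\iff T_r(w)\approx T_r(y)\iff T_r(w)\sim T_r(y)\iff w\sim_r y.\qquad ∎$$

**Example.** The smallest instance of Case 2 of Proposition 4 has $r=0$, $n=2$ and $h=1$. The class consists of three tableaux:

```
P = 1 2        P' = 0 2 2        P'' = 1 2 2
    1 2             1                  1
                    1
```

The halves are $\{P\}$ and $\{P',P''\}$. The word $(-1,2)$ inserts to $P''$ in rank $0$ and to $P'$ in rank $1$. The link between the halves is the word $(2,-1)$, which inserts to $P$ in rank $0$ and to $P'$ in rank $1$.
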